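# A short proof of the binding energy formula for the homogeneous Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nam computed, to order $1/N$, the energy needed to remove one particle from a mean-field gas of $N$ bosons on a torus. The known proofs first justify Bogoliubov's approximation for the energy and the ground state. We give a direct, self-contained proof from two commutators and one integration by parts, with error $O(N^{-3/2})$. Bogoliubov's formula for the ground state energy, previously an input, follows as a corollary.

## 1. Introduction

Let $\mathbb T^d$ be the unit torus, $d\ge1$. Momenta range over $(2\pi\mathbb Z)^d$, and we write $p^2=|p|^2$. Let $w:\mathbb T^d\to\mathbb R$ be even and bounded, with
$$\widehat w(p)=\int_{\mathbb T^d}w(x)e^{-ip\cdot x}\,dx\ge0\qquad\text{for all }p.$$
The Fejér means of $w$ at $0$ are at most $\|w\|_\infty$, so $\sum_p\widehat w(p)\le\|w\|_\infty$. Let $E(\lambda,N)$ be the ground state energy of
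$$H_{\lambda,N}=-\sum_{j=1}^N\Delta_{x_j}+\lambda\sum_{j<k}w(x_j-x_k)\qquad\text{on }L^2_{\rm sym}\big((\mathbb T^d)^N\big).$$

### Previous results

Nam [7, Theorem 1] proved that, as $N\to\infty$ and $\lambda N\to1$,
$$E(\lambda,N)-E(\lambda,N-1)=\lambda(N-1)\widehat w(0)+\frac1N\Big(e_{\rm B}-\sum_{p\ne0}\frac{p^2\alpha_p^2}{1-\alpha_p^2}+o(1)\Big).\tag{1}$$
Here, with $e_p(g)=\sqrt{p^4+2gp^2\widehat w(p)}$,
$$e_{\rm B}=-\frac12\sum_{p\ne0}\big(p^2+\widehat w(p)-e_p(1)\big),\qquad \alpha_p=\frac{\widehat w(p)}{p^2+\widehat w(p)+e_p(1)}.$$

His proof builds on Seiringer [8] and on Lewin, Nam, Serfaty and Solovej [6]. It bounds higher moments of the number of excited particles, maps the problem to an excitation Fock space, and diagonalizes the Bogoliubov Hamiltonian there. Matching upper and lower bounds on the energy then give convergence of the ground state in the form domain. Formula (1) is deduced from this convergence.

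Boßmann, Leopold, Mitrouskas and Petrat [3] gave a second proof, for $\lambda=1/(N-1)$. They expand the binding energy to all orders in $\lambda$, and also treat trapped gases and some singular potentials. Their proof rests on the higher-order perturbation theory around the Bogoliubov Hamiltonian developed in [4].

### What is new

For $g\ge0$ put
$$\kappa(g)=-\frac12\sum_{p\ne0}\widehat w(p)\Big(1-\frac{p^2}{e_p(g)}\Big).$$
This function is bounded and Lipschitz, because $0<p^2/e_p\le1$ and $|\partial_g(p^2/e_p)|\le\widehat w(p)/p^2$.

**Theorem.** *For every $G>0$ there is a constant $C$, depending only on $G$ and $\|w\|_\infty$, such that for all $N\ge2$ and $0<\lambda\le G/N$,*
$$\big|E(\lambda,N)-E(\lambda,N-1)-\lambda(N-1)\widehat w(0)-\lambda\kappa(\lambda N)\big|\le C\lambda N^{-1/2}.\tag{2}$$
*In particular, (1) holds.*

The contribution is the proof. The bound (2) adds a rate to (1), but for $\lambda=1/(N-1)$ the expansion in [3] is more precise.

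The binding energy is determined by one correlation per momentum, between a density operator $\xi_p$ and a particle operator $b_p$. Up to small errors, commutation with the Hamiltonian preserves the span of these two operators. One linear combination of them lowers the energy, so it must almost annihilate the ground state. This fact and the $f$-sum rule give two linear equations that determine the correlation.

We use no excitation map, Bogoliubov Hamiltonian, unitary Bogoliubov transformation or quasi-free trial state. We need no higher moment bounds, second-order energy asymptotics or convergence of ground states. The only a priori estimate is the one-line inequality (4) below.

Several ingredients are borrowed, and each is proved again here. The trial states in §2.4 are those of Nam [7], who was inspired by Bach [1]. The a priori estimate and the operators $b_p$ are as in [8]. Our energy-lowering operator is a variant of Bogoliubov's quasiparticle annihilator [2]. The use of the $f$-sum rule to relate density fluctuations to excitation energies goes back to Feynman [5]. For sum rules mixing density and particle operators, see [9].

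## 2. Proof of the theorem

Subtracting $\widehat w(0)$ from $w$ lowers $E(\lambda,N)$ by $\frac\lambda2N(N-1)\widehat w(0)$ and does not change $\kappa$. We may therefore assume $\widehat w(0)=0$. Write $E_N=E(\lambda,N)$. All constants, including those in $O(\cdot)$, depend only on $G$ and $\|w\|_\infty$. In particular, they are uniform in all momenta.

### 2.1. Setting

Let $a_k^*,a_k$ be the creation and annihilation operators of the mode $e^{ik\cdot x}$, and set
$$n_k=a_k^*a_k,\qquad \mathcal N=\sum_kn_k,\qquad \mathcal N_+=\sum_{k\ne0}n_k,\qquad T=\sum_kk^2n_k\ \ge\ \mathcal N_+.$$
The operator $\rho_q=\sum_ka_k^*a_{k+q}$ is multiplication by $\sum_je^{-iq\cdot x_j}$. It satisfies
$$\rho_q^*=\rho_{-q},\qquad[a_k,\rho_q]=a_{k+q},\qquad[\rho_q,a_0^*]=a_{-q}^*.\tag{3}$$
Expanding $w$ in its Fourier series shows that $H_{\lambda,N}$ is the restriction to the $N$-particle sector of
$$H=T+\frac\lambda2\sum_q\widehat w(q)\big(\rho_q^*\rho_q-\mathcal N\big).$$
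On each sector, $H$ is real, has compact resolvent, and has the same domain as $T$. The operators $a_k,a_k^*,\rho_q$ are bounded between sectors and preserve these domains. This justifies the commutator computations below.

Fix $N$ with $\lambda N\le G$, and let $\Psi$ be a real normalized ground state. On the $N$-particle sector define, for $p\ne0$,
$$\xi_p=N^{-1/2}\rho_p,\qquad b_p=N^{-1/2}a_0^*a_p,\qquad v_p=\lambda N\widehat w(p),\qquad e_p=e_p(\lambda N).$$
Sums containing $v_q$ run over $q\neq0$, and $\sum_qv_q\le C$. We measure errors in the energy norm
$$\|f\|_+^2=\langle f,(K+1)f\rangle,\qquad K=H-E_N\ge0.$$
Note that $\|\Psi\|_+=1$.

The constant trial function gives $E_N\le0$. Hence
$$T+\frac12\sum_qv_q\,\xi_q^*\xi_q=H+\frac12\sum_qv_q\le K+C.\tag{4}$$
Using Cauchy–Schwarz for the sum over $q$, we obtain
$$\|\mathcal N_+^{1/2}f\|\le\|T^{1/2}f\|\le C\|f\|_+,\qquad\sum_qv_q\|\xi_qf\|\le C\|f\|_+.\tag{5}$$

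### 2.2. Two commutators

Call an operator $R$ *small* if
$$|\langle f,Rh\rangle|\le CN^{-1/2}\|f\|_+\|h\|_+$$
for all $N$-particle vectors $f,h$ in the domain of $T$.

**Lemma 1.** *For every $p\ne0$ there are small operators $R_p,R_p'$ such that*
$$[b_p,H]=p^2b_p+v_p\xi_p+R_p,\tag{6}$$
$$[\xi_p,H]=p^2(2b_p-\xi_p)+|p|R_p'.\tag{7}$$

*Proof.* Put $D_{k,l}=a_k^*a_l-N\delta_{k,0}\delta_{l,0}$, so that $D_{k,l}^*=D_{l,k}$. The operator $D_{k,l}^*D_{k,l}$ equals $n_l(n_k+1)$ if $k\ne l$, equals $n_k^2$ if $k=l\ne0$, and equals $\mathcal N_+^2$ if $k=l=0$. In every case it is at most $N(\mathcal N_++1)$.

By (3),
$$[b_p,\xi_q]=\frac{a_0^*a_{p+q}-a_{-q}^*a_p}{N}=\delta_{q,-p}+B_q,\qquad B_q=\frac{D_{0,p+q}-D_{-q,p}}N.$$
The bound just noted and (5) give $\|B_qf\|+\|B_q^*f\|\le CN^{-1/2}\|f\|_+$. Since $[b_p,T]=p^2b_p$, the identity in (4) yields (6) with
$$R_p=\frac12\sum_qv_q\big(B_{-q}\xi_q+\xi_q^*B_q\big).$$
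This operator is small by (5), because
$$|\langle f,R_ph\rangle|\le\frac12\sum_qv_q\big(\|B_{-q}^*f\|\,\|\xi_qh\|+\|\xi_qf\|\,\|B_qh\|\big).$$

The multiplication operator $\xi_p$ commutes with the interaction. Since $(k+p)^2-k^2=2p\cdot(k+p)-p^2$,
$$[\xi_p,H]=[\xi_p,T]=-p^2\xi_p+\frac2{\sqrt N}\sum_kp\cdot(k+p)\,a_k^*a_{k+p}.$$
The term $k=0$ is $2p^2b_p$. The terms $k\ne0$ define $|p|R_p'$, and
$$|\langle f,R_p'h\rangle|\le\frac2{\sqrt N}\sum_{k\ne0}\|a_kf\|\,|k+p|\,\|a_{k+p}h\|\le\frac2{\sqrt N}\|\mathcal N_+^{1/2}f\|\,\|T^{1/2}h\|.$$
So $R_p'$ is small by (5). ∎

### 2.3. Two linear equations

**Lemma 2.** *For $p\ne0$ let $S_p=\|\xi_p\Psi\|^2$ and $M_p=\langle\xi_p\Psi,b_p\Psi\rangle$. Then*
$$S_p=\frac{p^2}{e_p}+O(N^{-1/2}),\qquad M_p=-\frac12\Big(1-\frac{p^2}{e_p}\Big)+O(N^{-1/2}).$$

*Proof.* Set
$$c=b_p+\beta\xi_p,\qquad\beta=\frac{e_p-p^2}{2p^2}=\frac{v_p}{e_p+p^2}.$$
The two expressions for $\beta$ agree because $e_p^2=p^4+2p^2v_p$. They say that $p^2(1+2\beta)=e_p$ and $v_p-\beta p^2=\beta e_p$. Lemma 1 therefore gives
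$$[c,H]=e_pc+R,\qquad R=R_p+\beta|p|R_p',$$
and $R$ is small because $0\le\beta|p|\le v_p\le C$.

Apply this identity to $\Psi$. Since $[c,H]\Psi=-Kc\Psi$, we get $(K+e_p)c\Psi=-R\Psi$. As $e_p\ge1$,
$$\|c\Psi\|_+^2\le\langle c\Psi,(K+e_p)c\Psi\rangle=-\langle c\Psi,R\Psi\rangle\le CN^{-1/2}\|c\Psi\|_+.$$
Thus $\|c\Psi\|\le\|c\Psi\|_+\le CN^{-1/2}$. Taking the inner product with $\xi_p\Psi$ gives the first equation,
$$M_p+\beta S_p=O\big(N^{-1/2}\sqrt{S_p}\big).\tag{8}$$

The second equation comes from the $f$-sum rule. Since $\Psi$ is real and $|\nabla\xi_p|^2=p^2$, we have pointwise
$$|\nabla(\xi_p\Psi)|^2=p^2\Psi^2+\nabla(|\xi_p|^2\Psi)\cdot\nabla\Psi.$$
Integrating, and using $K\Psi=0$,
$$\langle\xi_p\Psi,K\xi_p\Psi\rangle=p^2+\langle|\xi_p|^2\Psi,K\Psi\rangle=p^2.$$
Hence $\langle\xi_p\Psi,[\xi_p,H]\Psi\rangle=-p^2$ and $\|\xi_p\Psi\|_+^2=p^2+S_p\le p^2(1+S_p)$. Take the matrix element of (7) between $\xi_p\Psi$ and $\Psi$, and divide by $-p^2$. This gives
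$$S_p-2M_p=1+O\big(N^{-1/2}\sqrt{1+S_p}\big).\tag{9}$$

Adding twice (8) to (9), we find
$$(1+2\beta)S_p=1+O\big(N^{-1/2}\sqrt{1+S_p}\big).$$
Since $1+2\beta=e_p/p^2\ge1$, this first shows $S_p\le C$ and then gives the formula for $S_p$. The formula for $M_p$ follows from (9). ∎

### 2.4. Adding and removing a particle

By (3), $[a_0,\rho_q^*\rho_q-\mathcal N]=\rho_q^*a_q+\rho_{-q}^*a_{-q}$. Therefore
$$[a_0,H]=\lambda\sum_{p\ne0}\widehat w(p)\rho_p^*a_p.$$
Multiply by $a_0^*$ on either side, and use $a_0^*\rho_p^*=\rho_p^*a_0^*-a_p^*$. On the $N$-particle sector we obtain
$$[a_0,H]a_0^*=\sum_pv_p\,\xi_p^*b_p,\qquad a_0^*[a_0,H]=\sum_pv_p\,\xi_p^*b_p-\lambda\sum_{p\ne0}\widehat w(p)n_p.$$
By Lemma 2, the expectation of $\sum_pv_p\xi_p^*b_p$ in $\Psi$ is
$$\sum_pv_pM_p=\lambda N\kappa(\lambda N)+O(\lambda N^{1/2}).$$
By (5), $\nu=\langle\Psi,\mathcal N_+\Psi\rangle\le C$, so the term containing $n_p$ has expectation $O(\lambda)$.

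We have $\|a_0^*\Psi\|^2=N+1-\nu$ and $\|a_0\Psi\|^2=N-\nu$. The variational principle for $N+1$ and $N-1$ particles now gives
$$\begin{aligned}
(N+1-\nu)(E_{N+1}-E_N)&\le\langle a_0^*\Psi,(H-E_N)a_0^*\Psi\rangle=\langle\Psi,[a_0,H]a_0^*\Psi\rangle,\\
(N-\nu)(E_N-E_{N-1})&\ge\langle a_0\Psi,(E_N-H)a_0\Psi\rangle=\langle\Psi,a_0^*[a_0,H]\Psi\rangle.
\end{aligned}$$
Both right-hand sides equal $\lambda N\kappa(\lambda N)+O(\lambda N^{1/2})$. So there is a constant $N_0$ such that, for $N\ge N_0$,
$$E_{N+1}-E_N\le\lambda\kappa(\lambda N)+C\lambda N^{-1/2},\qquad E_N-E_{N-1}\ge\lambda\kappa(\lambda N)-C\lambda N^{-1/2}.$$
Use the first inequality with $N-1$ in place of $N$. Since $\kappa$ is Lipschitz and $\lambda\le G/N$, this proves (2) for $N>N_0$. For $N\le N_0$, (2) follows from the trivial bound $|E_m|\le\lambda m^2\|w\|_\infty$.

### 2.5. The constant in Nam's formula

If $N\to\infty$ and $\lambda N\to1$, then
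$$\lambda\kappa(\lambda N)+O(\lambda N^{-1/2})=\frac{\kappa(1)+o(1)}N.$$
It remains to identify $\kappa(1)$. Write $e=e_p(1)$, so that $\widehat w(p)=(e^2-p^4)/(2p^2)$. Then
$$p^2+\widehat w(p)\pm e=\frac{(e\pm p^2)^2}{2p^2},\qquad\alpha_p=\frac{e-p^2}{e+p^2}.$$
Consequently,
$$\frac{p^2+\widehat w(p)-e}2+\frac{p^2\alpha_p^2}{1-\alpha_p^2}=\frac{(e-p^2)^2}{4p^2}+\frac{(e-p^2)^2}{4e}=\frac{\widehat w(p)}2\Big(1-\frac{p^2}e\Big).$$
Summing over $p\ne0$ gives $\kappa(1)=e_{\rm B}-\sum_{p\ne0}p^2\alpha_p^2/(1-\alpha_p^2)$. This proves (1) and completes the proof of the theorem. ∎

## 3. The ground state energy as a corollary

Because (2) is uniform in the particle number, it can be summed. This recovers Seiringer's formula for the ground state energy [8, Theorem 1], with the same order of error. We no longer assume $\widehat w(0)=0$.

**Corollary.** *For $N\ge2$ and $0<\lambda\le G/N$,*
$$E(\lambda,N)=\frac\lambda2N(N-1)\widehat w(0)-\frac12\sum_{p\ne0}\big(p^2+\lambda N\widehat w(p)-e_p(\lambda N)\big)+O(N^{-1/2}).$$

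*Proof.* Sum (2) over the particle numbers $m=2,\dots,N$ at fixed $\lambda$, and use $E(\lambda,1)=0$. The errors add up to $O(\lambda N^{1/2})=O(N^{-1/2})$. Since $\kappa$ is bounded and Lipschitz,
$$\sum_{m=2}^N\lambda\kappa(\lambda m)=\int_0^{\lambda N}\kappa(g)\,dg+O(\lambda).$$
Integrate term by term, using $\partial_ge_p(g)=p^2\widehat w(p)/e_p(g)$ and $e_p(0)=p^2$. ∎
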